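\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\gw}{GW}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pmset}[1]{\{-1,1\}^{#1}}
\newcommand{\bset}[1]{\{0,1\}^{#1}}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Gaussian width bounds without pruning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the bound of Bri\"et and Gopi on the Gaussian width of the image of the Boolean hypercube under a low-degree polynomial mapping with 0-1 coefficients.
Earlier proofs represent each polynomial by a large graph, which then has to be pruned to make its degrees small.
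We represent the \emph{exponential} of a matching polynomial by a single involution and remove the exponential with the contraction principle.
No pruning, birthday paradox or concentration estimate is needed, and the resulting constant is quadratic in the degree.
\end{abstract}

\maketitle

\section{Introduction}

For a bounded set $T\subseteq\R^k$ and a vector $g$ of $k$ independent standard Gaussians, the \emph{Gaussian width} of $T$ is the number
\[
\gw(T)=\E\Big[\sup_{y\in T}\langle g,y\rangle\Big].
\]
Bri\"et and Gopi~\cite[Theorem~1.1]{BG} estimated this quantity for images of the Boolean hypercube under sparse polynomial mappings.
Sparsity is measured by \emph{multiplicity}, the largest number of monomials of a polynomial that share a variable.
The purpose of this note is to give a simpler proof of their theorem, which we state with an explicit constant.\footnote{Logarithms are natural. The assumption $n\geq2$ is implicit in~\cite{BG}, as the right-hand side vanishes for $n=1$. The constant there is an unspecified function of~$d$.}

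\begin{theorem}[Bri\"et--Gopi]\label{thm:main}
Let $n\geq 2$ and $d,k,t\geq1$ be integers.
Suppose that the coordinates of $\psi:\R^n\to\R^k$ are multilinear polynomials with 0-1 coefficients, of degree at most~$d$ and multiplicity at most~$t$.
Then,
\[
\gw\big(\psi(\bset{n})\big)\leq 20d^2\, nt\,\sqrt{kn^{1-\frac{1}{\ceil{d/2}}}\log n}.
\]
\end{theorem}

The proof, given in Section~\ref{sec:proof}, rests on one exact identity and two Gaussian inequalities.
These are proved from scratch in Sections~\ref{sec:involution} and~\ref{sec:gaussian}.
The rest of this introduction recalls where the theorem is used and compares the argument with earlier ones.

\subsection{Arithmetic progressions in random settings}

Theorem~\ref{thm:main} has two applications in~\cite{BG}.
The first is that Szemer\'edi's theorem for $\ell$-term progressions in $\Z/N\Z$ remains true, with high probability, when the common difference is confined to a random set of density $\omega(N^{-1/\ceil{\ell/2}}\log N)$.
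For odd~$\ell$, this was later improved by Bri\"et and Castro-Silva~\cite{BC}.
The second extends the range of validity of the upper-tail estimate of Bhattacharya, Ganguly, Shao and Zhao~\cite{BGSZ} for the number of progressions in a random set.
Both deductions use only the statement of the theorem, and we do not repeat them.

\subsection{Locally decodable codes and earlier proofs}

Theorem~\ref{thm:main} is closely tied to the lower bounds for locally decodable codes of Kerenidis and de Wolf~\cite{KdW}.
Following their work, proofs of such bounds lift a polynomial of degree~$2r$ to a quadratic form in many more variables.
In~\cite{BG}, this is the form of a graph on strings of length about $n^{1-1/r}$.
The graph is pruned to have bounded degree.
A generalized birthday paradox, proved by Poisson approximation, shows that enough edges survive, and a symmetry argument shows that all monomials keep the same weight.
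A matrix inequality of Tomczak-Jaegermann~\cite{TJ} then finishes the proof.

The simplest earlier route that we know of, and the closest to ours, is the treatment of even-query codes by Alrabiah, Guruswami, Kothari and Manohar~\cite{AGKM}, which also yields Theorem~\ref{thm:main} after routine reductions.
It uses the Kikuchi graph of Wein, El Alaoui and Moore~\cite{WEM}.
Here the vertices are the sets of a fixed size, and $S$ is joined to $S\triangle e$ whenever it contains exactly half of the variables of a monomial~$e$.
Since $S$ may contain half of many monomials, this graph must also be pruned, and the loss estimated, before the matrix Khintchine inequality can be applied.
In their account of this proof, Janzer and Manohar~\cite[Section~2.1]{JM} single out the pruning as its most critical step.

Our observation is that this step can be dropped.
We send $S$ to the one set obtained by flipping \emph{all} the halved monomials at once.
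For monomials on disjoint sets of variables this map is a permutation, so there are no degrees to control.
Its quadratic form is no longer proportional to the polynomial.
But if the elements of $S$ are sampled independently, then the form is exactly an exponential of the polynomial, and the contraction principle shows that this is just as good.

We have not found this use of the simultaneous flip and the contraction principle in the literature.
The other ingredients are known.
The reduction to uniform matchings is essentially that of~\cite{BG}, and halving is the idea of the works cited above.
Independently sampled sets are used in~\cite{BC,KM} as a proxy for sets of fixed size in the analysis of pruning.
Lemma~\ref{lem:entropy} is an entropy version of the inequality of~\cite{TJ} for permutation matrices.
Its proof combines the trace exponential of Ahlswede and Winter~\cite{AW} with the usual moment proof of the matrix Khintchine inequality (see~\cite{Buc}), and entropy plays the same role in Nayak's bound for random access codes~\cite{Nay}, on which~\cite{KdW} relies.
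Lemma~\ref{lem:contraction} and its proof are standard~\cite{LT,MZ}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section we state three lemmas and deduce the theorem from them.
For a finite set~$V$, a subset $S\subseteq V$ and $x\in\R^V$, write $x^S=\prod_{v\in S}x_v$.
A \emph{matching} on~$V$ is a family~$M$ of pairwise disjoint nonempty subsets of $V$, called edges.
It is a \emph{$2r$-matching} if all edges have size~$2r$.
Its polynomial is
\[
p_M(x)=\sum_{e\in M}x^e.
\]
The entropy of a probability measure~$\mu$ on a finite set~$\Omega$ is $H(\mu)=-\sum_{\omega}\mu(\omega)\log\mu(\omega)$.
A \emph{$\mu$-preserving involution} is a map $\sigma:\Omega\to\Omega$ with $\sigma(\sigma(\omega))=\omega$ and $\mu(\sigma(\omega))=\mu(\omega)$ for all $\omega\in\Omega$.

The first lemma bounds the Gaussian width of a set of correlations.

\begin{lemma}[Entropy lemma]\label{lem:entropy}
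Let $\mu$ be a probability measure of full support on a finite set~$\Omega$ and let $\sigma_1,\dots,\sigma_k$ be $\mu$-preserving involutions.
For $f\in\pmset{\Omega}$, define $c(f)\in\R^k$ by $c_i(f)=\E_{\omega\sim\mu}[f(\omega)f(\sigma_i(\omega))]$.
Then,
\[
\gw\big(c(\pmset{\Omega})\big)\leq\sqrt{2kH(\mu)}.
\]
\end{lemma}

To see its relevance, take the uniform measure on $[n]$ and let $\sigma_i$ exchange the endpoints of each edge of a $2$-matching~$M_i$.
Then $c_i(x)$ equals $2p_{M_i}(x)/n$ plus a constant, which gives the desired bound for quadratic matching polynomials.
For higher degrees, we let $\Omega$ be the set of all subsets of the variables and use the following key lemma.

\begin{lemma}[Involution lemma]\label{lem:involution}
Let $r\geq 1$ and $n\geq2$ be integers and let $V$ be a set of size~$2rn$.
There are a probability measure $\mu$ of full support on the subsets of~$V$ and a number~$q$, with
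\[
H(\mu)\leq 5rn^{1-1/r}\log n
\qquad\text{and}\qquad
\frac{1}{2n\sqrt r}\leq q\leq\frac1{2n},
\]
such that the following holds.
For every $2r$-matching $M$ on~$V$, there is a $\mu$-preserving involution~$\sigma$ such that for all $x\in\pmset{V}$,
\begin{equation}\label{eq:identity}
\E_{S\sim\mu}\big[x^Sx^{\sigma(S)}\big]=(1-2q)^{(|M|-p_M(x))/2}.
\end{equation}
\end{lemma}

The exponent in~\eqref{eq:identity} is at most~$n$ and $q$ is of order $1/n$, so the exponential distorts distances by only a constant factor after rescaling.
The last lemma says that Gaussian width tolerates such a distortion.

\begin{lemma}[Contraction principle]\label{lem:contraction}
Let $X$ be a finite set, $L>0$ and $a,b:X\to\R^k$.
If $|a_i(x)-a_i(y)|\leq L|b_i(x)-b_i(y)|$ for all $i\in[k]$ and $x,y\in X$, then $\gw(a(X))\leq L\gw(b(X))$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=\ceil{d/2}$.
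We first reduce to $2r$-matchings.
Each nonconstant monomial of $\psi_i$ shares a variable with fewer than $dt$ others, so greedy coloring writes $\psi_i-\psi_i(0)$ as a sum of $dt$ polynomials of (possibly empty) matchings.
Gaussian width is subadditive and translation invariant.
Since $r\leq d$, it thus suffices to show that
\begin{equation}\label{eq:goal}
\gw\big(\psi(\bset n)\big)\leq 20rn\sqrt{kn^{1-1/r}\log n}
\end{equation}
when each $\psi_i$ is the polynomial of a matching on~$[n]$ with edges of size at most~$2r$.

Give each $v\in[n]$ its own $2r-1$ new vertices, obtaining a set~$V$ of size $2rn$.
Enlarge each edge~$e$ to size~$2r$ with new vertices belonging to $\min e$.
Disjoint edges stay disjoint, so this gives $2r$-matchings $M_1,\dots,M_k$ on~$V$.
Let $a=(p_{M_1},\dots,p_{M_k})$.
Setting the new variables to~$1$ turns $a$ into~$\psi$, and the multilinear function $\langle g,a(x)\rangle$ attains its maximum over $[-1,1]^V$ at a vertex.
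Hence,
\[
\gw\big(\psi(\bset n)\big)\leq\gw\big(a(\pmset V)\big).
\]

Let $\mu$ and $q$ be as in Lemma~\ref{lem:involution} and let $\sigma_i$ be the involution for~$M_i$.
For $x\in\pmset V$, put
\[
b_i(x)=\E_{S\sim\mu}\big[x^Sx^{\sigma_i(S)}\big]=(1-2q)^{(|M_i|-a_i(x))/2}.
\]
The exponent counts the edges of $M_i$ with $x^e=-1$, so it lies in $\{0,1,\dots,n\}$.
For $0\leq j<n$, we have
\[
(1-2q)^j-(1-2q)^{j+1}\geq 2q\Big(1-\frac1n\Big)^{n-1}\geq\frac{2q}{3}.
\]
Therefore $|a_i(x)-a_i(y)|\leq(3/q)|b_i(x)-b_i(y)|$ for all $x,y\in\pmset V$.
Moreover, in the notation of Lemma~\ref{lem:entropy}, $b(x)=c(f)$ for the function $f(S)=x^S$.
Lemmas~\ref{lem:contraction} and~\ref{lem:entropy} now give
\[
\gw\big(a(\pmset V)\big)
\leq\frac3q\gw\big(b(\pmset V)\big)
\leq\frac3q\sqrt{2kH(\mu)}
\leq 6\sqrt{10}\,rn\sqrt{kn^{1-1/r}\log n},
\]
which implies~\eqref{eq:goal}.
\end{proof}

\section{Proof of the involution lemma}\label{sec:involution}

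\begin{proof}[Proof of Lemma~\ref{lem:involution}]
Choose $\rho\in(0,1/2]$ with $4\rho(1-\rho)=n^{-1/r}$.
Let $\mu$ be the law of the random set $S\subseteq V$ that contains each element independently with probability~$\rho$.
Say that $S$ \emph{halves} an edge $e\in M$ if $|S\cap e|=r$, and define
\[
\sigma(S)=S\,\triangle\bigcup\{e\in M:\ S\text{ halves }e\}.
\]
In words, $\sigma$ replaces $S\cap e$ by the other half of $e$ in every halved edge.
The set $\sigma(S)$ has the same size as~$S$ and halves the same edges, so $\sigma$ is a $\mu$-preserving involution.

The edges are disjoint, so they are halved independently, each with probability
\[
q=\binom{2r}{r}\rho^r(1-\rho)^r=\binom{2r}{r}\frac{1}{4^rn}.
\]
For $x\in\pmset V$, the product $x^Sx^{\sigma(S)}=x^{S\triangle\sigma(S)}$ is the product of $x^e$ over the halved edges.
Hence,
\[
\E_{S\sim\mu}\big[x^Sx^{\sigma(S)}\big]=\prod_{e\in M}(1-q+qx^e)=(1-2q)^{|\{e\in M:\ x^e=-1\}|},
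\]
which is~\eqref{eq:identity}.

The bounds on $q$ are the familiar inequalities $1/(2\sqrt r)\leq\binom{2r}{r}4^{-r}\leq1/2$.
Finally, each of the $2rn$ elements contributes at most $\rho(1+\log(1/\rho))$ to the entropy.
Since $n^{-1/r}/4\leq\rho\leq n^{-1/r}/2$ and $n\geq2$, we get
\[
H(\mu)\leq rn^{1-1/r}\big(1+\log(4n)\big)\leq5rn^{1-1/r}\log n.\qedhere
\]
\end{proof}

\section{Proofs of the Gaussian inequalities}\label{sec:gaussian}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Let $P_i$ be the permutation matrix of~$\sigma_i$ and let $D$ be the diagonal matrix with entries~$\mu(\omega)$.
By assumption, each $P_i$ is symmetric and commutes with~$D$.
Fix $\lambda>0$ and put $A=\sum_ig_iP_i$.
For $f\in\pmset\Omega$, the unit vector $u=f\sqrt\mu$ satisfies $\langle P_iu,u\rangle=c_i(f)$ and $\langle(\log D)u,u\rangle=-H(\mu)$.
The largest eigenvalue of a symmetric matrix $B$ is at most $\log\tr\exp(B)$, so
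\begin{equation}\label{eq:trace}
\lambda\langle g,c(f)\rangle-H(\mu)=\big\langle(\lambda A+\log D)u,u\big\rangle\leq\log\tr\big(D\exp(\lambda A)\big).
\end{equation}

Every moment $\E[g_{i_1}\cdots g_{i_m}]$ is nonnegative.
Also, $\tr(DP_{i_1}\cdots P_{i_m})\leq1$, as this trace is the $\mu$-measure of the set of fixed points of a permutation.
Expanding the exponential (the series is dominated by $\exp(\lambda\sum_i|g_i|)$) therefore gives
\begin{align*}
\E\tr\big(D\exp(\lambda A)\big)
&=\sum_{m\geq0}\frac{\lambda^m}{m!}\sum_{i_1,\dots,i_m}\E[g_{i_1}\cdots g_{i_m}]\,\tr(DP_{i_1}\cdots P_{i_m})\\
&\leq\E\exp\Big(\lambda\sum_{i=1}^kg_i\Big)=\exp(\lambda^2k/2).
\end{align*}
Maximize~\eqref{eq:trace} over~$f$, take expectations and apply Jensen's inequality.
This bounds the Gaussian width by $H(\mu)/\lambda+\lambda k/2$, whose infimum over $\lambda>0$ is $\sqrt{2kH(\mu)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contraction}]
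By rescaling~$b$, assume that $L=1$.
We replace $a_i$ by $b_i$ one coordinate at a time.
At step~$i$, condition on $|g_i|$ and on all $g_j$ with $j\neq i$, and let $R(x)$ be the contribution of the other coordinates to the inner product.
The average of $\max_x\big(R(x)+g_ia_i(x)\big)$ over the sign of~$g_i$ equals
\[
\frac12\max_{x,y\in X}\Big(R(x)+R(y)+|g_i|\big(a_i(x)-a_i(y)\big)\Big).
\]
By the symmetry between $x$ and $y$, we may write $|a_i(x)-a_i(y)|$ in place of $a_i(x)-a_i(y)$.
The same formula holds for~$b_i$, so the replacement does not decrease the average.
\end{proof}

\end{document}
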